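\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{{\mathbb{R}}}
\newcommand\bB{{\mathbb{B}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\eE{{\mathcal{E}}}
\newcommand\kK{{\mathcal{K}}}
\newcommand\hot{\mathbin{\hat\otimes}}
\newcommand\BC{\mathrm{BC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Coarse Baum--Connes, subspaces and Bott periodicity]{The coarse Baum--Connes conjecture, subspaces and Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tu's theorem that the coarse Baum--Connes conjecture with coefficients passes to closed subspaces, and of the underlying theorem on closed subgroupoids of \'etale groupoids. An explicit deformation of the Bott element replaces the simplicial complexes, exact sequences and induction of the original proof.
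\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a proper metric space with bounded geometry. The pair groupoid $M\times M$ is dense in a locally compact groupoid $G(M)$, introduced by Skandalis, Tu and Yu \cite{sty} for discrete spaces and by Tu \cite{tu12} in general. The coarse Baum--Connes conjecture with coefficients asks that the assembly map of $G(M)$ be bijective for every coefficient algebra. Tu proved that this property passes to closed subspaces \cite[Theorem~4.2]{tu12}.

The difficulty lies in one statement, due for groups to Chabert, Echterhoff and Oyono-Oyono \cite{ceo}: if an \'etale groupoid $G$ acts on a space $T$, then the forgetful map $K^{top}_*(T\rtimes G;A)\to K^{top}_*(G;A)$ is bijective. A Kasparov cycle over a $G$-compact part $P$ of the classifying space has a support in $T\times_{G^{(0)}}P$, and one has to make this support $G$-compact. This is easy when the operator commutes \emph{exactly} with $C_0(P)$: one keeps only its spectral subspace near $0$.

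Tu obtains exact commutation when $P\to G^{(0)}$ is locally injective. He reaches the general case through $G$-simplicial complexes, barycentric subdivision, six-term exact sequences in $KK_G$ and an induction on skeleta; see Mao \cite{mao} for the topology that such inductions require. For second-countable \'etale groupoids, B\"onicke and Proietti \cite{bp} derive permanence under subgroupoids from their localization theory for the equivariant Kasparov category. Deng and Toyota \cite{dt} prove a subspace theorem for a differently formulated conjecture, based on twisted Roe algebras.

Here we show that, after one application of the Bott map, \emph{every} cycle can be deformed into an exactly commuting one (Proposition~\ref{prop:commute}). A point of $P$ is a finitely supported probability measure $\mu$. We center the Bott element of $\R^m$ at the vector of gaps between the consecutive masses of $\mu$. The variable $v\in\R^m$ then records these masses approximately, and we replace $\mu$ by a measure whose atoms are read from $\mu$ and whose masses are read from $v$. For fixed $v$ the new measure is locally constant on the fibers of $P$, so functions of it commute with operators of small propagation. This gives Tu's theorems on groupoids (Theorems~\ref{thm:forget} and~\ref{thm:sub}) and on subspaces (Theorem~\ref{thm:main}), for reduced and for full crossed products.

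Bott elements with a moving center go back to Kasparov \cite{kas}. Centering them by an invariant map from a simplicial complex to a Euclidean space is an idea of Kasparov and Skandalis \cite{ks}; see also \cite{em}. Averaging the operator and cutting its spectrum are adapted from \cite[Lemmas~3.3, 3.4 and~3.6]{tu12}, and the reduction to second-countable $T$ from \cite[Proposition~3.12]{tu12}. The formal passage to subgroupoids and subspaces follows \cite{ceo,tu12}. All these steps are proved below. From \cite{tu12} we assume only the construction of $G(M)$, which is needed to state the theorem.

\section{Notation and standard facts}

Groupoids, and the spaces on which they act, are locally compact, Hausdorff and $\sigma$-compact. Actions are on the left. We write $G_V=s^{-1}(V)$, $G^V=r^{-1}(V)$ and $G_V^V=G_V\cap G^V$. For $G$-spaces, modules and operators, a subscript $x\in G^{(0)}$ denotes the fiber over $x$. An invariant set is \emph{$G$-compact} if it is the saturation of a compact set; in a proper $G$-space such a set is closed.

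Crossed products are either all reduced or all full. We write $\BC(G;A)$ if the assembly map $K_*^{top}(G;A)\to K_*(A\rtimes G)$ of \cite{tu99,tu00} is bijective, and $\BC_{coef}(G)$ if this holds for all $G$-algebras $A$.

Cycles $(E,\varphi,F)$ for $KK_G(B,A)$ are those of Le Gall \cite{lg}, with $E$ countably generated and $F$ self-adjoint. We often write $f$ for $\varphi(f)$. When $F$ is $G$-invariant, the conditions to be checked are that $[F,f]$ and $f(F^2-1)$ are compact for $f\in B$. We use four standard facts.

\medskip\noindent
(A) \emph{Bott periodicity} \cite{kas,lg}. Let $G$ be second-countable, $B$ separable and $m$ even, and put $\Sigma A=C_0(\R^m,A)$. Let $\bB$ be the open unit ball of $\R^m$, $S$ the graded spinor space, and $c(v)\in\End(S)$ the Clifford multiplication, which is odd and self-adjoint with $c(v)^2=|v|^2$. The product with the Bott class,
\begin{equation}\label{eq:bott}
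\beta(E,\varphi,F)=\bigl(C_0(\bB,E\hot S),\ \varphi,\ c(v)+(1-|v|^2)^{1/2}F\bigr),
\end{equation}
is a bijection $KK_G(B,A)\to KK_G(B,\Sigma A)$. Also, by taking the product with the unit class, one may compute $KK_G(B,A)$ using only cycles and homotopies with nondegenerate $\varphi$. The algebra $A$ need not be separable, since every cycle is induced from a separable $G$-subalgebra.

\medskip\noindent
(B) \emph{Morita invariance} \cite{lg,tu99,tu00}. A Morita equivalence of groupoids with Haar systems identifies their assembly maps with corresponding coefficients. In particular it preserves $\BC_{coef}$.

\medskip\noindent
(C) If $T$ is a $G$-space and $A$ is a $T\rtimes G$-algebra, then $A\rtimes(T\rtimes G)=A\rtimes G$, and the forgetful map $K_*^{top}(T\rtimes G;A)\to K_*^{top}(G;A)$ intertwines the assembly maps. Indeed, descent is the same on both sides, and cutoff functions pull back to cutoff functions.

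\medskip\noindent
(D) Let $E'$ be a closed submodule of a Hilbert module $E$. If $k\in\kK(E)$ and both $k$ and $k^*$ have range in $E'$, then $k\in\kK(E')$. Indeed, we may take $k$ self-adjoint, and then $k^3\in k\kK(E)k\subset\kK(E')$.

\section{Metric spaces and their groupoids}

A metric space is \emph{uniformly locally finite} (ULF) if, for each $R$, its balls of radius $R$ have uniformly bounded cardinality. It has \emph{bounded geometry} if it contains an $\varepsilon$-dense ULF subset for every $\varepsilon>0$. In that case every $\varepsilon$-separated subset is ULF, because it injects with bounded displacement into an $\varepsilon/3$-dense ULF subset. Taking maximal separated subsets, we see that bounded geometry passes to subspaces.

Let $M$ be proper with bounded geometry. Denote by $\beta_uM$ the spectrum of the algebra of bounded uniformly continuous functions on $M$. The groupoid $G(M)$ of \cite{tu12} is the open subset of $\beta_u(M\times M)$ where the extension of the distance $d$ is finite. Its unit space is $\beta_uM$, its operations extend those of the pair groupoid, and it has a Haar system. For a $1$-separated ULF space $X$ one recovers the \'etale groupoid $G(X)$ of \cite{sty}, whose unit space is the Stone--\v Cech compactification $\beta X$.

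\begin{prop}\label{prop:net}
If $X$ is a maximal $1$-separated subset of $M$, then $G(X)$ is Morita equivalent to $G(M)$.
\end{prop}

\begin{proof}
Bounded functions on $X$ and on $X\times X$ have bounded Lipschitz extensions, so the closures of these sets are $\beta X$ and $\beta(X\times X)$. By uniform continuity, the closure of any subset $V$ in a compactification $\beta_u$ is the zero set of the extension of $d(\cdot,V)$. Hence $G(M)_{\beta X}$ is the closure of $M\times X$ in $G(M)$, and $G(M)^{\beta X}_{\beta X}=G(X)$. By \cite[Example~2.7]{mrw}, $G(M)_{\beta X}$ is an equivalence between $G(M)$ and $G(X)$ provided that $r:G(M)_{\beta X}\to\beta_uM$ is surjective and open.

The image of the compact set $\{g\in G(M)_{\beta X}\mid d(g)\le 1\}$ contains $M$, which gives surjectivity. Now let $g\in G(M)_{\beta X}$ and $R>d(g)$. A greedy coloring splits the ULF space $X$ into finitely many $3R$-separated sets. One of them, $X'$, satisfies $s(g)\in\beta X'$. If $p\in M$ and $d(p,X')<R$, let $n(p)$ be the nearest point of $X'$. Since $n(p)=n(p')$ when $d(p,p')\le R$, the map $p\mapsto(p,n(p))$ is uniformly continuous. It therefore extends to a continuous section $\sigma$ of $r$ over the open set $\{d(\cdot,X')<R\}\subset\beta_uM$. By density, $\sigma\circ r$ is the identity on the neighborhood $\{\gamma\mid s(\gamma)\in\beta X',\ d(\gamma)<R\}$ of $g$. Thus $r$ is open.
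\end{proof}

\section{Cycles over the classifying space of an \'etale groupoid}

Up to and including Theorem~\ref{thm:forget}, $G$ is a second-countable \'etale groupoid, $T$ is a $G$-space and $A$ is a $T\rtimes G$-algebra.

For $K\subset G$ compact, consider the usual Rips space $P_K$. Its points are the probability measures $\mu$, each carried by some fiber $G^x$, such that $g^{-1}h\in K$ for all $g,h\in\supp\mu$. With the weak-$*$ topology it is a proper, $G$-compact $G$-space. A cutoff function $\chi$ on a proper $G$-compact space gives an equivariant map $z\mapsto\sum_g\chi(g^{-1}z)\delta_g$ into some $P_K$, and any two equivariant maps are linearly homotopic once $K$ is enlarged. Therefore
\begin{equation}\label{eq:top}
\begin{aligned}
K_0^{top}(G;A)&=\varinjlim_K KK_G(C_0(P_K),A),\\
K_0^{top}(T\rtimes G;A)&=\varinjlim_K\varinjlim_Z KK_{T\rtimes G}(C_0(Z),A),
\end{aligned}
\end{equation}
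where $Z$ runs over the $G$-compact subsets of $T\times_{G^{(0)}}P_K$.

Fix $K$ and write $P=P_K$. Choose an even $m>0$ such that $K$ is covered by $m$ open bisections. Then every $\mu\in P$ has at most $m$ atoms. If $O_j$ are disjoint open bisections around the atoms $g_j$ of $\mu$, the sets
\begin{equation}\label{eq:nbhd}
\{\nu\in P\mid \nu(O_j)>\mu(g_j)-\varepsilon\text{ for all }j\}
\end{equation}
form, as $O_j$ and $\varepsilon$ vary, a basis of neighborhoods of $\mu$. Each $O_j$ meets each $G^x$ at most once, so the fibers of \eqref{eq:nbhd} have diameter at most $m\varepsilon$ for the norm $\|\cdot\|_\infty$. The sets $P(L)=\{\mu\in P\mid\supp\mu\subset L\}$, with $L\subset G$ compact, are cofinal among the compact subsets of $P$. If $\supp\mu$ meets $L$, then $\mu\in P(LK)$.

We first construct the rounding of measures described in the introduction. The action of $G$ on the variable $v$ is trivial.

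\begin{lem}\label{lem:round}
There are a number $\eta>0$, a bounded continuous invariant map $\tau:P\to\R^m$ and a continuous equivariant map
$$\theta:\{(\mu,v)\in P\times\R^m\mid |v-\tau(\mu)|<1\}\to P$$
such that
\begin{itemize}
\item[(i)] $\supp\theta(\mu,v)\subset\supp\mu$;
\item[(ii)] $\theta(\mu,v)=\theta(\nu,v)$ whenever both are defined, $\mu$ and $\nu$ lie in the same fiber, and $\|\mu-\nu\|_\infty\le\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu_1\ge\cdots\ge\mu_m\ge\mu_{m+1}=0$ be the masses of $\mu$, completed by zeros, and put $\tau_i(\mu)=3m^2(\mu_i-\mu_{i+1})$. When $\tau_i(\mu)>0$, the set of the $i$ heaviest atoms of $\mu$ is well defined; let $\sigma_i(\mu)\in P$ be the uniform measure on it. By \eqref{eq:nbhd}, $\tau_i$ and $\sigma_i$ are continuous on their domains. Set
$$\theta(\mu,v)=\frac{\sum_i(v_i-2)_+\,\sigma_i(\mu)}{\sum_i(v_i-2)_+},\qquad \eta=\frac1{6m^2}.$$
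As $\sum_i\tau_i(\mu)=3m^2\mu_1\ge3m$, some $\tau_i(\mu)$ is at least $3$, so the denominator is positive. If $v_i>2$, then $\tau_i(\mu)>1$, that is, $\mu_i-\mu_{i+1}>2\eta$. So $\sigma_i(\mu)$ is defined, and it does not change when the masses move by at most $\eta$. This proves (ii), and (i) is clear.
\end{proof}

\begin{defi}
Let $(E,\varphi,F)$ be a cycle for $KK_G(C_0(P),A)$. The central action of $C_0(T)$ on $E$ combines with $\varphi$ to give a representation of $C_0(T\times_{G^{(0)}}P)$. Its kernel consists of the functions vanishing on a closed invariant set, which we call the \emph{support} of the cycle. The cycle is \emph{commuting} if $F$ is $G$-invariant and commutes with $\varphi(C_0(P))$.
\end{defi}

A homotopy, being a cycle over $C([0,1],A)$, also has a support.

\begin{prop}\label{prop:commute}
Let $\alpha=(E,\varphi,F)$ be a cycle for $KK_G(C_0(P),A)$ with $\varphi$ nondegenerate. Then $\beta\alpha$ is homotopic to a commuting cycle. If $\alpha$ has $G$-compact support, so does the homotopy.
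\end{prop}

\begin{proof}
\emph{Averaging.} By \eqref{eq:nbhd}, properness and $G$-compactness, there are finitely many $e_k\in C_c(P)_+$, whose supports have fibers of diameter at most $\eta$, such that $\sum_k\sum_{g\in G^x}g(e_k)^2=1$ on each $P_x$. We choose them independently of $\alpha$. The formula
\begin{equation}\label{eq:average}
\bar F_x=\sum_k\sum_{g\in G^x}g(e_k)\,g(F_{s(g)})\,g(e_k)
\end{equation}
defines an invariant self-adjoint operator of norm at most $\|F\|$. For $f\in C_c(P)$,
$$(\bar F_x-F_x)f=\sum_k\sum_{g\in G^x}\bigl(g(e_k)\,g(F_{s(g)})-F_x\,g(e_k)\bigr)\,g(e_k)f .$$
By properness and the axioms of a cycle, the summand is a compactly supported section of $r^*\kK(E)$ over $G$. Hence $(\bar F-F)f$ is compact. After a linear homotopy, we may thus assume that $F$ itself has the form \eqref{eq:average}.

\smallskip
\emph{The homotopy.} On $Q=[0,1]\times P\times\R^m$, with coordinates $(t,\mu,v)$, define the invariant functions
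$$z=v-t\tau(\mu),\qquad b=\frac{c(z)}{\max(1,|z|)},\qquad u=(1-|z|^2)_+^{1/4}.$$
Thus $b^2+u^4=1$. On $\Omega=\{|z|<1\}\subset Q$ define the equivariant map
$$\rho(t,\mu,v)=(1-t)\mu+t\,\theta(\mu,\tau(\mu)+z).$$
We have $\supp\rho(t,\mu,v)\subset\supp\mu$; in particular $\rho$ takes values in $P$.

The graded algebra $\cC=C_0(Q,\End S)$ acts nondegenerately on the module $\tilde E=C_0([0,1]\times\R^m,E\hot S)$, so its multipliers $b$ and $u$ act too. Bounded continuous functions on $\Omega$ act on the submodule $\eE=\overline{u\tilde E}=\overline{C_0(\Omega)\tilde E}$. We claim that
$$(\eE,\psi,D),\qquad \psi(f)=f\circ\rho,\qquad D=b+uFu,$$
is a cycle over $C([0,1],\Sigma A)$.

The operator $D$ is odd, self-adjoint and invariant, and it preserves $\eE$. Let $f\in C_c(P)$ be supported in $P(L)$. Then $f\circ\rho$ vanishes unless $\mu\in P(LK)$, so the function $a=u\cdot(f\circ\rho)$ belongs to $C_0(\Omega)\subset\cC$. On $\eE$ we have
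\begin{align}
[D,\psi(f)]&=uFa-aFu,\label{eq:comm}\\
\psi(f)(D^2-1)&=a\,(bF+Fb+Fu^2F-u^2)\,u.\label{eq:square}
\end{align}
Modulo $\kK(\tilde E)$, the operator $F$ graded-commutes with $\cC$, and $\cC(F^2-1)\equiv0$; it suffices to check this on elementary tensors. Hence
$$uFa\equiv auF\equiv aFu,\qquad aFb\equiv-abF,\qquad aFu^2F\equiv au^2 .$$
So the right-hand sides of \eqref{eq:comm} and \eqref{eq:square} are compact on $\tilde E$. They and their adjoints have range in $\eE$, and the claim follows from (D).

\smallskip
\emph{The endpoints.} At $t=0$ we find exactly the cycle \eqref{eq:bott}. At $t=1$ we have $\rho=\theta(\mu,v)$. Fix $x\in G^{(0)}$ and $v\in\R^m$. By \eqref{eq:average}, $F_x$ is a sum of operators $eF'e$, where $e\in C_c(P_x)$ has support of diameter at most $\eta$. By Lemma~\ref{lem:round}(ii), $f(\theta(\cdot,v))$ equals a constant $\kappa$ on the set where $eu\ne0$. Thus $ea=\kappa\,eu$, and
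$$u\,(eF'e)\,a=\kappa\,u\,(eF'e)\,u=a\,(eF'e)\,u .$$
So \eqref{eq:comm} vanishes at $t=1$, and the cycle there is commuting.

Finally, if the support of $\alpha$ is $G$-compact, it lies in a set $Z=G\cdot(C\times_{G^{(0)}}P(L))$ with $C\subset T$ and $L\subset G$ compact. If $(y,\mu)\in Z$ then $(y,\rho(t,\mu,v))\in Z$, so the homotopy is supported in $Z$ as well.
\end{proof}

\begin{lem}\label{lem:cut}
Let $(E,\varphi,F)$ be a commuting cycle. Put
$$h(\lambda)=\max(-1,\min(1,2\lambda)),\qquad E'=\overline{(1-h(F)^2)E}.$$
Then $(E',\varphi,h(F))$ is a cycle with $G$-compact support. It is joined to $(E,\varphi,F)$ by a homotopy whose support lies in that of $(E,\varphi,F)$.
\end{lem}

\begin{proof}
Since $h(\lambda)-\lambda$ vanishes at $\pm1$, the operator $f(h(F)-F)$ is compact for $f\in C_0(P)$. So we can move $F$ linearly to $h(F)$. By (D), $\varphi$ and $h(F)$ then define a cycle on $\{\xi\in C([0,1],E)\mid\xi(1)\in E'\}$, which completes the homotopy.

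Choose a relatively compact open set $O\subset P$ with $GO=P$, and $f\in C_c(P)$ equal to $1$ on $O$. As $f(1-F^2)$ is compact, there is $\chi\in C_c(T)$ such that
$$\|(1-\chi)f(1-F^2)\|\le1/2 .$$
Let $C=\supp\chi$, $a\in C_0(T\setminus C)$ and $f'\in C_0(O)$. The operators $1$, $F$, $C_0(T)$ and $\varphi(C_0(P))$ generate a commutative $C^*$-algebra. A character of it that does not vanish on $af'$ sends $\chi$ to $0$ and $f$ to $1$. It therefore sends $F$ to a number $\lambda$ with $|1-\lambda^2|\le1/2$, for which $h(\lambda)^2=1$. Hence $af'(1-h(F)^2)=0$, that is, $af'$ annihilates $E'$. So the part of the new support lying over $O$ is contained in $C\times O$. By invariance, the whole support is contained in $G\cdot(C\times_{G^{(0)}}\bar O)$.
\end{proof}

\begin{theo}\label{thm:forget}
Let $G$ be a second-countable \'etale groupoid, $T$ a locally compact, $\sigma$-compact $G$-space and $A$ a $T\rtimes G$-algebra. The forgetful map
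$$K_*^{top}(T\rtimes G;A)\to K_*^{top}(G;A)$$
is bijective. Hence $\BC(T\rtimes G;A)$ is equivalent to $\BC(G;A)$.
\end{theo}

\begin{proof}
Suspending $A$ if necessary, we work in degree $0$. Let $R(A)=KK_G(C_0(P),A)$, and let $R_c(A)$ be the group of cycles with $G$-compact support, modulo homotopies with $G$-compact support. If $Z\subset T\times_{G^{(0)}}P$ is $G$-compact, then $Z\to P$ is proper. Since $C_0(T)$ acts centrally, a cycle for $KK_{T\rtimes G}(C_0(Z),A)$ is therefore the same thing as a cycle for $R(A)$ supported in $Z$. Thus
$$R_c(A)=\varinjlim_Z KK_{T\rtimes G}(C_0(Z),A),$$
and by \eqref{eq:top} it suffices to show that the obvious map $\iota:R_c(A)\to R(A)$ is bijective.

We may assume that $T$ is second-countable. Indeed, take the smallest $C^*$-subalgebra of $C_0(T)$ that contains a given strictly positive function and is stable under convolution by $C_c(G)$. It is a separable $G$-algebra $C_0(T')$, and $T\to T'$ is equivariant and proper. The support of a cycle relative to $T'$ is the image of its support relative to $T$. By properness one is $G$-compact if and only if the other is, so $T$ and $T'$ give the same group $R_c(A)$.

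Now (A) applies to both $R$ and $R_c$. Given a cycle $\alpha$ for $R(A)$ with nondegenerate representation, apply Proposition~\ref{prop:commute} and then Lemma~\ref{lem:cut}. This gives a cycle $\delta\alpha$ over $\Sigma A$ with $G$-compact support. The formulas for $\delta\alpha$ involve only the fixed data $e_k,\tau,\theta,h$, and they commute with the evaluation maps $C([0,1],A)\to A$. Applied to a homotopy, they therefore give a homotopy with $G$-compact support between the images of its endpoints. So $\delta$ is well defined on classes, and we have a diagram
$$\xymatrix{
R_c(A)\ar[r]^{\iota}\ar[d]_{\beta} & R(A)\ar[d]^{\beta}\ar[dl]_{\delta}\\
R_c(\Sigma A)\ar[r]_{\iota} & R(\Sigma A).
}$$
The lower triangle commutes because $\delta\alpha$ is homotopic to $\beta\alpha$. The upper one commutes because this homotopy has $G$-compact support when $\alpha$ does. Both vertical maps are bijective, so $\delta$ is injective and surjective. Hence the top map $\iota=\delta^{-1}\beta$ is bijective. The last assertion follows from (C).
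\end{proof}

\begin{theo}\label{thm:sub}
Let $G=X\rtimes G'$, where $G'$ is a second-countable \'etale groupoid and $X$ is a locally compact, $\sigma$-compact $G'$-space. For every closed \'etale subgroupoid $H$ of $G$, $\BC_{coef}(G)$ implies $\BC_{coef}(H)$.
\end{theo}

\begin{proof}
Since $H$ is closed, it acts freely and properly on $W=G_{H^{(0)}}$ by right multiplication. So $T=W/H$ is a locally compact, Hausdorff, $\sigma$-compact $G$-space. The groupoid $T\rtimes G$ acts freely and properly on $W$ by left multiplication, and its orbits are the fibers of the open surjection $s:W\to H^{(0)}$. Thus $W$ is a Morita equivalence between $T\rtimes G=T\rtimes G'$ and $H$.

Let $A$ be a $T\rtimes G$-algebra. Theorem~\ref{thm:forget}, applied to the $G'$-spaces $X$ and $T$, gives
$$\BC(G;A)\iff\BC(G';A)\iff\BC(T\rtimes G';A).$$
So $\BC_{coef}(T\rtimes G)$ holds, and we conclude by (B).
\end{proof}

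\section{The conjecture with coefficients for subspaces}

\begin{defi}[\cite{tu12}]
For a proper metric space $M$ with bounded geometry, the \emph{coarse Baum--Connes conjecture with coefficients} is the statement $\BC_{coef}(G(M))$ for reduced crossed products. Its \emph{full} version is the same statement for full crossed products.
\end{defi}

\begin{theo}\label{thm:main}
Let $N$ be a closed subspace of a proper metric space $M$ with bounded geometry. If the coarse Baum--Connes conjecture with coefficients holds for $M$, then it holds for $N$. The same is true of the full version.
\end{theo}

\begin{proof}
The space $N$ is proper and has bounded geometry. Choose a maximal $1$-separated subset $Y$ of $N$, and extend it to a maximal $1$-separated subset $X$ of $M$. Since $X$ is ULF, \cite[Lemma~3.3]{sty} provides a second-countable \'etale groupoid $G'$ such that $G(X)=\beta X\rtimes G'$. The closure of $Y\times Y$ in $G(X)$ is $G(Y)$, which is thus a closed and open subgroupoid. By Proposition~\ref{prop:net}, (B) and Theorem~\ref{thm:sub},
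\begin{align*}
\BC_{coef}(G(M))&\implies\BC_{coef}(G(X))\\
&\implies\BC_{coef}(G(Y))\implies\BC_{coef}(G(N)).
\end{align*}
Each step is valid for either choice of crossed product.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:forget} contains Theorem~3.8 of \cite{tu12} and, applied twice, gives Theorem~3.13 there. Theorem~\ref{thm:sub} contains Theorems~3.10 and~3.14 of that paper, and does not require the anchor map $X\to{G'}^{(0)}$ to be proper.

Commuting cycles are close in spirit to Segal's configuration model for connective $K$-homology \cite{segal}. Proposition~\ref{prop:commute} may be seen as an explicit equivariant counterpart of the fact that the connective and periodic $K$-homology of a finite complex agree in high degrees.

\end{document}
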